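# Spin helix and exact yrast line of one-dimensional spinor Bose gases with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of the repulsive spin-1/2 Bose gas with spin-orbit (SO) coupling on a ring, at arbitrary interaction strength. For every particle number and every nontrivial twist, the fully polarized sectors are proved to have the highest minimum energy of all magnetization sectors. The ferromagnetic to antiferromagnetic transition reported for this model therefore does not occur. In the thermodynamic limit we prove matching upper and lower bounds, to order $1/L$, on the lowest energy at given total momentum, for any number of components and any twist. The ground state is an easy-plane spin helix with saturated order, whose stiffness is fixed by the Lieb–Liniger equation of state. An additional flux produces an interaction-driven transition, which we locate exactly.

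## I. Introduction

Strongly correlated one-dimensional Bose gases [1] and synthetic SO coupling [2] are both available in cold-atom experiments. Bosons with spin-independent forces have a ferromagnetic ground state [3], and it is natural to ask what SO coupling does to it. Chen, Hu, Jiang and Chen [4] studied this question on a ring. They converted the SO coupling into a spin-dependent twist and solved the Bethe-ansatz (BA) equations for 16 particles and at strong coupling. They reported a fully polarized ground state at weak repulsion, which gives way to an antiferromagnet at strong repulsion.

Related results concern limiting regimes. The mass of a single magnon was computed in Ref. [5], and Ristivojevic [6] expressed it at all couplings as

$$
\frac{m}{m^*}=r(\gamma)=\frac{2e(\gamma)-\gamma e'(\gamma)}{\gamma}. \tag{1}
$$

Here $\gamma=c/\rho$ is the dimensionless coupling at density $\rho=N/L$, and $\rho^2e(\gamma)$ is the Lieb–Liniger energy per particle. The associated superfluid drag was studied in Ref. [7]. The yrast line, that is, the lowest energy at given momentum, is known in mean-field theory [8] and for a few impenetrable particles [9]. For the Heisenberg chain it was obtained from macroscopic string solutions [10]. Spin spirals occur for impenetrable SO-coupled fermions [11], and selection of an SO-coupled ground state by fluctuations was found in Bogoliubov theory [12]. To our knowledge, the lowest state with a macroscopic number of reversed spins has not been identified at general coupling.

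In this paper we identify it. Write the SO strength as $\alpha L=\theta+2\pi n$, with $n$ an integer and $|\theta|\le\pi$. We first prove that for $\theta\neq0$ the polarized state is never the ground state. We then prove that at any fixed $\gamma>0$ the ground-state energy exceeds the Lieb–Liniger value by $[r\theta^2+o(1)]N/L^2$. For $0<|\theta|<\pi$ the spins form a saturated helix in the $xy$ plane. Both statements follow from a lower bound on all low-energy states, which also gives the whole yrast line. Only the BA of the spinless gas is used, so no string hypothesis enters.

Section II introduces the model and gives the results at finite $N$. Section III proves the lower bound. Section IV derives the yrast line and the magnetic order, and Section V is a summary.

## II. Model and solution

With $\hbar^2/2m=1$, the Hamiltonian of Ref. [4], shifted by the constant $N\alpha^2$, is

$$
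H=\sum_{j=1}^N(-i\partial_j+\alpha\sigma_j^z)^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,\quad N\ge2. \tag{2}
$$

As in Ref. [4], the substitution $\Psi=e^{-i\alpha\sum_jx_j\sigma^z_j}\Phi$ removes $\alpha$ from $H$ and gives

$$
\Phi(\dots,x_j+L,\dots)=g_j\Phi(\dots,x_j,\dots), \tag{3}
$$

with $g=e^{i\theta\sigma^z}$. We allow any number $d\geq2$ of components and any unitary $g$, written as $g=\mathrm{diag}(e^{i\theta_\sigma})$. The numbers $\kappa\in\theta_\sigma+2\pi\mathbb Z$ are called *allowed* for the component $\sigma$.

We choose units with $L=N$, so that $c=\gamma$. Let $E_0$ and $\psi$ be the ground-state energy and wave function of the periodic spinless gas. We use the standard fact that $E_0/N$ converges to a differentiable function $e(c)>0$ [13].

*Separation of the center of mass.* In the sector $x_1\le\dots\le x_N\le x_1+N$, write $x_j=x_0+y_j$ with $y_j=j+\chi_j$ and $\sum_j\chi_j=0$. The point $y$ lies in a simplex $\Omega$. Its wall $j$ is $y_j=y_{j+1}$, where $y_{N+1}=y_1+N$. The map $\tau:\chi_j\mapsto\chi_{j+1}$ permutes the walls cyclically. Functions on $\Omega$ are regarded as translation-invariant functions of $x$.

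The function $\psi$ is $\tau$-invariant, and it is smooth and positive up to the boundary. Put $u=\ln\psi$, $u_j=\partial_ju$ and $u_{ij}=\partial_i\partial_ju$. Then

$$
\Delta u+|\nabla u|^2=-E_0\ \text{ in }\Omega,\qquad u_{j+1}-u_j=c\ \text{ on wall }j. \tag{4}
$$

Volume integrals, the scalar product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ refer to the probability measure $\psi^2dy$. Pointwise products and norms are written $\langle\cdot,\cdot\rangle$ and $|\cdot|$.

A state of total momentum $p$ has the form $\Phi=e^{ipx_0}\psi(y)f(y)$, with $f(y)\in(\mathbb C^d)^{\otimes N}$. Let $P_{jl}$ exchange two spins, and let $a_j$ be the unitary that moves the $j$th tensor factor to the front. Bose symmetry and Eq. (3) become

$$
P_{j,j+1}f=f\ \text{ on wall }j<N,\qquad e^{ip}a_Nf\circ\tau=g_1a_1f. \tag{5}
$$

For $\|f\|=1$, the energy expectation is

$$
E=E_0+\frac{p^2}{N}+\|\nabla f\|^2. \tag{6}
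$$

The last term is the quadratic form of $-\mathcal L$, where $\mathcal L=\Delta+2\nabla u\cdot\nabla$ with Neumann conditions.

*The polarized gas.* For one component with twist $\theta$, the BA equations can be written as

$$
Lk_j=\kappa_j+\sum_{l\ne j}2\arctan\frac{c}{k_j-k_l}, \tag{7}
$$

with allowed values $\kappa_1\le\dots\le\kappa_N$. Each such choice has a unique real solution $k_1<\dots<k_N$ [14], and the resulting eigenfunctions are complete [15]. The twisted case follows from the periodic one by a Galilean boost.

Put $\nu_j=(\kappa_{j+1}-\kappa_j)/2\pi$, $\Delta_j=k_{j+1}-k_j$ and $\vartheta(k)=2\arctan(k/c)$. Subtracting consecutive equations gives

$$
L\Delta_j+\sum_l[\vartheta(d_{jl}+\Delta_j)-\vartheta(d_{jl})]=2\pi(1+\nu_j),
$$

where $d_{jl}$ is the distance from $k_l$ to $[k_j,k_{j+1}]$. The left side increases with $\Delta_j$, with slope between $L$ and $L'=L+2N/c$. It is nonincreasing in the other gaps, because $\vartheta$ is concave on $[0,\infty)$.

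Solving for each gap with the others frozen is therefore a bounded, order-preserving map. Starting from the gaps $\Delta^0_j$ of the state $\nu=0$, its iterates increase to the unique solution. Hence

$$
\Delta_j-\Delta_j^0\ge2\pi\nu_j/L',\qquad \Delta_j^0\ge2\pi/L'. \tag{8}
$$

Multiplying Eq. (7) by $k_j$ and summing, we get

$$
LE=\sum_j\kappa_jk_j+\sum_{j<l}2(k_l-k_j)\arctan\frac c{k_l-k_j}.
$$

The function $k\arctan(c/k)$ increases for $k>0$, so by Eq. (8) the last sum is at least $LE_0$. Multiplying Eq. (7) by $\kappa_j$ instead gives $L\sum\kappa_jk_j\ge\sum\kappa_j^2\ge N\theta^2$. Both bounds are attained at $\kappa_j=\theta$. The lowest polarized energy is thus

$$
E_{\rm pol}=E_0+\theta^2/N. \tag{9}
$$

Equation (8) also controls the spectrum of $-\mathcal L$. Its eigenfunctions $b$ are labeled by $\nu$ and satisfy $b\circ\tau=e^{2\pi i\sum_jj\nu_j/N}b$. The eigenvalues obey

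$$
\lambda=\frac1N\sum_{j<l}(k_l-k_j)^2-E_0\ge\Big(\frac{2\pi}{L'}\Big)^2\sum_j\nu_j\,j(N-j). \tag{10}
$$

For fixed $\Lambda$, the number of eigenvalues below $\Lambda/N$ is therefore bounded uniformly in $N$. On the corresponding eigenfunctions, $\tau$ acts as $1+O(1/N)$.

*Harmonic coordinates.* Define

$$
X_j=j-\frac{u_j}{c},\qquad w_{ij}=\partial_iX_j=-\frac{u_{ij}}c,\qquad A=w^2, \tag{11}
$$

with $X_{N+1}=X_1+N$. The matrix $w$ is symmetric and has zero row sums. Equation (4) gives $\mathcal LX_j=0$ and $c\,\mathrm{tr}\,w=E_0+|\nabla u|^2$. It also gives $X_{j+1}=X_j$ on wall $j$. Thus $X_j$ is an explicit form of the corrected particle position used in the theory of tagged-particle diffusion [16].

Since $X_{j+1}-X_j$ vanishes on wall $j$, the normal $e_{j+1}-e_j$ is an eigenvector of $w$ there. Call its eigenvalue $\ell_j$, and put $\omega_j(F)=2^{-1/2}\int_{{\rm wall}\,j}\ell_jF\psi^2dS$. The divergence theorem gives, with cyclic indices,

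$$
\int\nabla X_l\cdot\nabla F=\omega_l(F)-\omega_{l-1}(F), \tag{12}
$$

$$
\sum_l\int\nabla X_l\cdot\nabla F_l=\sum_l\omega_l(F_l-F_{l+1}). \tag{13}
$$

The choices $F_l=\chi_lF$ and $F_l=(X_l-y_l)F$ yield

$$
\sum_l\omega_l(F)=\int F\,\mathrm{tr}\,w+\int\nabla F\cdot w\chi, \tag{14}
$$

$$
\int F(\mathrm{tr}A-\mathrm{tr}\,w)=-\int\nabla F\cdot w(X-y). \tag{15}
$$

Taking $F=1$ and using $\tau$ symmetry, we find $\omega_l(1)=\int w_{ll}=\int A_{ll}\equiv r_N$. Consequently

$$
1-\frac1N-r_N=\|\nabla(X_l-y_l)\|^2>0. \tag{16}
$$

The inequality is strict. Otherwise $\mathrm{tr}\,w$ would be constant and $\nabla u=-c\chi+\text{const}$, which contradicts $c\,\mathrm{tr}\,w=E_0+|\nabla u|^2$.

*Helical states.* Fix the populations $N_\sigma$ and one allowed value $\kappa_\sigma$ for each component. On all spin configurations with these populations, set

$$
f_{\sigma_1\dots\sigma_N}\propto\exp\Big(\frac iN\sum_j\kappa_{\sigma_j}X_j\Big),\qquad p=\sum_\sigma\frac{N_\sigma}N\kappa_\sigma .
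$$

Both conditions (5) hold, because $X_j=X_{j+1}$ on wall $j$ and $X_j\circ\tau=X_{j+1}-1$. Averaging over the configurations and using $\sum_lA_{jl}=0$, we obtain

$$
E=E_0+\frac{p^2}N+\frac{r_N}{N-1}\sum_\sigma\frac{N_\sigma}N(\kappa_\sigma-p)^2. \tag{17}
$$

For the model (2) take $\kappa_\uparrow=-\kappa_\downarrow=\theta$, and let $E(m)$ be the lowest energy at magnetization $m=2S_z/N$. Equations (9), (16) and (17) give

$$
E(m)\le E_{\rm pol}-\frac{\theta^2}{N}\Big(1-\frac{Nr_N}{N-1}\Big)(1-m^2)<E_{\rm pol} \tag{18}
$$

for all $N\ge2$, $c>0$, $\theta\ne0$ and $|m|<1$.

The polarized state is therefore never the ground state. This includes the case $N=16$, $\theta=0.95\pi$ of Ref. [4], so the levels that cross the polarized one there cannot be the lowest levels of their sectors. Note also that a generic twist conserves only $S_z$. The label $S=0$ in Ref. [4] means $S_z=0$ and does not imply a singlet.

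## III. Thermodynamic limit

We now show that the states (17) are asymptotically optimal as $N\to\infty$ at fixed $c$. The idea is to follow one spin around the ring. It traces a path whose ends differ by the twist, and the energy bounds the length of that path. We first establish the properties of $w$ that this requires.

*Sign of $w$.* We claim that

$$
w_{ij}<0\quad\text{on }\overline\Omega\text{ for }i\ne j. \tag{19}
$$

The proof is by continuity in $c$ at fixed $N$, as in proofs of log-concavity [17].

The Bethe function
$$
\frac1{N!}\sum_P\prod_{j<l}\Big(1-\frac{ic}{k_{Pl}-k_{Pj}}\Big)e^{i\sum_j k_{Pj}x_j}
$$
is entire in $(k,c,x)$ and symmetric in $k$. By scaling, its terms of a given degree in $(k,c)$ have the same degree in $x$. In the ground state, $\sum k_j=0$ and $\sum k_j^2=E_0\sim c(N-1)$ as $c\to0$. Expanding gives $u_{ij}=E_0/[N(N-1)]+O(c^{3/2})$ for $i\neq j$. So Eq. (19) holds at small $c$, and it is an open condition.

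To see that it is also closed, suppose that $u_{ij}\ge0$ for all $i\ne j$. The Hessian of $u$ is then negative semidefinite, since its rows sum to zero. Regard $u_{ij}$ as a function of labeled particles on the whole torus, defined separately in each ordering. Within each ordering, Eq. (4) gives

$$
\mathcal Lu_{ij}=-2\sum_lu_{il}u_{lj}\le-2(u_{ii}+u_{jj})u_{ij}.
$$

Near a collision plane write $u=U(|s|,t)$, where $s$ is the normal coordinate. Equation (4) gives $U_s=c/\sqrt2$ and $U_{sss}=-2U_sU_{ss}$ at $s=0$. Hence the tangential and mixed second derivatives are $C^1$ across the plane, while $U_{ss}$ is continuous with a kink.

The term $U_{ss}$ enters $u_{ij}$ only at the plane $x_i=x_j$, with coefficient $-1/2$. There $\partial_{|s|}u_{ij}=U_sU_{ss}\le0$. So $u_{ij}$ is a nonnegative weak supersolution on the torus. By the weak Harnack inequality [18], it is either positive everywhere or identically zero. The second case would give $w=0$ by Bose symmetry, which contradicts $\mathrm{tr}\,w>0$. This proves Eq. (19).

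It follows that $w$ is positive semidefinite and that $\sum_l|w_{il}|=2w_{ii}\le2A_{ii}^{1/2}$. With $Q=(\mathrm{tr}A/N)^{1/2}$, any vector $z$ satisfies

$$
|wz|\le2\sqrt N\,Q\max_l|z_l|,\qquad \mathrm{tr}\,w\le NQ. \tag{20}
$$

Also, $G_j=X_{j+1}-X_j$ increases with $x_{j+1}$ and vanishes at $x_{j+1}=x_j$, so $G_j\ge0$. Since $\sum_jG_j=N$ and $\sum_j(X_j-j)=0$, the functions

$$
\xi=N^{-1}\max_j|\chi_j|,\qquad\zeta=N^{-1}\max_j|X_j-y_j|
$$

are both at most 2.

*Estimates in low-energy states.* Call a sequence of vector-valued functions $v$ *slow* if $\|v\|=O(1)$ and $\|\nabla v\|^2=O(1/N)$. Constants $C$ are independent of $N$. We prove that

$$
\|Qv\|\le C\big(\|v\|+\sqrt N\|\nabla v\|\big) \tag{21}
$$

for all $v$, and that for slow $v,v'$

$$
\frac1N\int\mathrm{tr}\,w\,\langle v,v'\rangle=r\,(v,v')+o(1), \tag{22}
$$

$$
\|\xi v\|+\|\zeta v\|=o(1). \tag{23}
$$

Put $F=|v|$. The kinetic energy of $F\psi$ is at most its total energy, so $\|F\nabla u+\nabla F\|^2\le E_0\|F\|^2+\|\nabla F\|^2$. Therefore $\int F^2\mathrm{tr}\,w\le C(N\|F\|^2+\|\nabla F\|^2)$. Equations (15) and (20) give
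$$
N\|QF\|^2\le\int F^2\mathrm{tr}\,w+8N^{3/2}\|QF\|\,\|\nabla F\|,
$$
which proves Eq. (21).

If $F$ is slow and normalized, $F\psi$ has energy $E_0+o(N)$. Use it as a trial state at the couplings $c\pm\epsilon$, and let $\epsilon\to0$ after $N\to\infty$. Its interaction energy per particle must tend to $ce'$, so $\|F\nabla u\|^2/N\to e-ce'$. With $c\,\mathrm{tr}\,w=E_0+|\nabla u|^2$ and polarization, this proves Eq. (22). In particular $r_N\to r\ge e/c>0$.

For Eq. (23) we use the fact that density order would produce a tower of low-lying states [19]. Let $b$ be a normalized eigenfunction with $\lambda\le\Lambda/N$, and put $\varrho_q=N^{-1}\sum_je^{2\pi iqy_j/N}$ for a fixed integer $q\ne0$. Since $|\nabla\varrho_q|=O(N^{-3/2})$, the eigenvalue equation gives, for fixed $k$,

$$
\|\nabla(b\varrho_q^k)\|^2=\lambda\|b\varrho_q^k\|^2+O(N^{-2}).
$$

The functions $b\varrho_q^k$ with $k=1,\dots,k_0$ have different eigenvalues of $\tau$ for large $N$, and $\|b\varrho_q^k\|\ge\|b\varrho_q\|^k$. If $\|b\varrho_q\|$ did not tend to zero, there would be $k_0$ eigenvalues below $(\Lambda+1)/N$ along a subsequence, with $k_0$ arbitrary. This contradicts Eq. (10).

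So $\|b\varrho_q\|\to0$ for each $q$, and Weyl's equidistribution criterion gives $\|\xi b\|\to0$. Any slow $v$ lies within $C\Lambda^{-1/2}$ of the span of boundedly many such $b$, so $\|\xi v\|\to0$. Finally $\zeta\le\xi+|\nabla u|/(cN)$, which completes the proof of Eq. (23).

*Strict inequality $r<1$.* Suppose that the norm in Eq. (16) tends to zero. Let
$$
F=\max(1-G_j,-1)\prod_{l=j-1}^{j+1}\min(G_l,1).
$$
This function vanishes on the walls $j-1$, $j$, $j+1$, and $\|\nabla F\|\le C$. For $l=j,j+1$, integration by parts and Eq. (12) give $2\int u_lF=\int\nabla(X_l-y_l)\cdot\nabla F\to0$. Subtracting the two cases, we get $\int(1-G_j)F\to0$, and this integrand is nonnegative.

On the other hand, apply Eq. (12) to $G_l-t$ truncated at $\pm\epsilon$. For every $t$ it gives $\int_{|G_l-t|<\epsilon}|\nabla G_l|^2\le4\epsilon$. By assumption $|\nabla G_l|^2\to2$ in probability. So with probability at least $1-16\epsilon-o(1)$, all of $G_{j-1}$, $G_j$, $G_{j+1}$ and $|1-G_j|$ are at least $\epsilon$. For $\epsilon=1/32$ this keeps $\int(1-G_j)F$ away from zero, a contradiction. Hence

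$$
0<r<1\quad\text{for every }c>0. \tag{24}
$$

*Range and uniformity of $w$.* Fix $\Lambda$, on which constants may now depend. Let $\mathcal P$ project onto the orthonormal eigenfunctions $b_a$ with $\lambda\le\Lambda/N$, acting componentwise on vector functions. Put

$$
R^2=\sum_a|b_a|^2,\qquad R'^2=N\sum_a|\nabla b_a|^2.
$$

The $b_a$ are smooth and the walls are flat, so Bochner's identity has no boundary term:

$$
\lambda_a^2=\|\nabla\nabla b_a\|^2+2c\int\nabla\bar b_a\cdot w\nabla b_a. \tag{25}
$$

Thus $R$ and $R'$ are slow. Any $h=\mathcal Ph$ obeys $|h|\le R\|h\|$ and $|\nabla h|\le R'\|h\|/\sqrt N$ pointwise. Since $R$ is $\tau$-invariant and $|\nabla\xi|\le1/N$, Eqs. (21) and (23) give

$$
\int R^2A_{ll}\le C,\qquad\|\xi QR\|=o(1). \tag{26}
$$

For fixed $0<\epsilon<1/2$, let $t_i$ be the sum of $|w_{il}|$ over those $l$ whose cyclic distance from $i$ exceeds $\epsilon N$. We claim that

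$$
\int R^2\sum_it_i^2=o(N), \tag{27}
$$

$$
\int|h|^2\sum_{l\in I}A_{ll}=r|I|\,\|h\|^2+o(N), \tag{28}
$$

for intervals $I$ of indices and for $h=\mathcal Ph$ of bounded norm.

To prove Eq. (27), let $z_l$ be $\cos(2\pi y_l/N)$ or $\sin(2\pi y_l/N)$, and put $B=-c^{-1}\sum_lz_lu_l$. Then $|\nabla B-wz|\le C|\nabla u|/N\le CQ/\sqrt N$. The field $V=\sum_lz_l\nabla y_l$ is tangent to the walls, with $|V|\le\sqrt N$ and $|\mathrm{div}V|\le C$. For slow $v$, integration by parts gives

$$
2c\|Bv\|^2=\int(B\,\mathrm{div}V+V\cdot\nabla B)|v|^2+\int BV\cdot\nabla|v|^2\le CN+C\|Bv\|.
$$

So $\|Bv\|=O(\sqrt N)$. Now use Eq. (13) with $F_l=z_lBR^2$, for which the wall terms vanish:

$$
\|R\,wz\|^2\le C\|BR\|\,\|QR\|+\frac C{\sqrt N}\|R\,wz\|\big(\|QR\|+\|BR'\|\big).
$$

Thus $\|R\,wz\|^2=O(\sqrt N)$. By Eqs. (20) and (26), this quantity remains $o(N)$ when $y_l$ is replaced by $l$. Equation (27) follows, because Eq. (19) implies

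$$
\mathrm{Re}\sum_lw_{jl}e^{2\pi i(l-j)/N}\ge(1-\cos2\pi\epsilon)\,t_j .
$$

To prove Eq. (28), let $\eta$ be smooth and 1-periodic with mean $\bar\eta$, and let $\tilde\eta$ be a primitive of $\eta-\bar\eta$. Use Eq. (13) with $F_l=z_l|h|^2$, where now $z_l=\eta(y_l/N)(X_l-y_l)+N\tilde\eta(y_l/N)$. The result is

$$
\int|h|^2\Big[\sum_l\eta(y_l/N)A_{ll}-\bar\eta\,\mathrm{tr}\,w\Big]=O(N)\int\zeta QR^2-\int\nabla|h|^2\cdot wz .
$$

Here $z_l=N\tilde\eta(l/N)+O(N\xi+N\zeta)$. The zero row sums then give $|(wz)_i|\le CN[(\xi+\zeta+\epsilon)w_{ii}+t_i]$. By Eqs. (21), (23) and (27), the right side is at most $C\epsilon N+o(N)$ in modulus for every $\epsilon$.

Equation (26) lets us replace $\eta(y_l/N)$ by $\eta(l/N)$, and Eq. (22) evaluates the term with $\mathrm{tr}\,w$. Since $A_{ll}\ge0$, approximating the indicator of $I$ from above and below proves Eq. (28).

*The path of one spin.* Consider normalized states of definite momentum with $N(E-E_0)$ bounded. By Eq. (6), $p$ is bounded and $f$ is slow. Put $\tilde f=\mathcal Pf$, so that $\|f-\tilde f\|^2\le N\|\nabla f\|^2/\Lambda$.

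Define $Y_l=\mathcal PY_l$ by $(v,Y_l)=\omega_l(\langle v,f\rangle)$ for all $v=\mathcal Pv$. Write $\delta Y_l=Y_l-Y_{l-1}$, with $Y_0=Y_N$. For uniformly bounded vectors $v_l=\mathcal Pv_l$, Eq. (12) gives

$$
\Big|\sum_l(v_l,\delta Y_l)\Big|\le\|U\|\,\|\nabla f\|+o(1),\qquad U_i=\sum_lw_{il}v_l. \tag{29}
$$

The error comes from the terms in which $\nabla$ acts on $v_l$. By the Schwarz inequality for the form $w$, they are bounded by $C\sum_a\int(\nabla\bar b_a\cdot w\nabla b_a)^{1/2}(\mathrm{tr}\,w)^{1/2}|f|$. This is $O(N^{-1/2})$ by Eq. (25).

First take $v_l$ to be unit vectors along $\delta Y_l$ for $l\in I$, and zero otherwise. Then $|U|^2\le2R^2\sum_{l\in I}\sum_iw_{ii}|w_{il}|$. By $\tau$ symmetry every $l$ contributes equally to the integral, so $\|U\|^2\le C|I|$ and

$$
\sum_{l\in I}\|\delta Y_l\|\le C\sqrt{|I|/N}+o(1). \tag{30}
$$

Next take $v_l$ equal to one fixed unit vector on $I$, and zero otherwise. Then $|U_i|\le Rt_i$ unless $i$ is within $\epsilon N$ of an end of $I$. Equations (26) and (27) give $\|U\|^2\le C\epsilon N+o(N)$ for every $\epsilon$. Hence all the $Y_l$ agree up to $o(1)$.

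Their mean follows from Eq. (14) with $F=\langle v,f\rangle$ and $\|v\|=1$. The last term in that equation is at most
$$
2N\|\xi R'\|\,\|Qf\|+2N^{3/2}\|\xi QR\|\,\|\nabla f\|=o(N).
$$
With Eq. (22) we conclude that $Y_l=r\tilde f+o(1)$, uniformly in $l$.

Now set $Z_j=a_j\tilde f$, with $a_0=a_1$. The first condition (5) implies $a_{l+1}Y_l=a_lY_l$ for $l<N$. The following sum therefore telescopes:

$$
\sum_{j<l\le k}a_l\,\delta Y_l=r(Z_k-Z_j)+o(1). \tag{31}
$$

Together with Eq. (30), this gives

$$
\|Z_k-Z_j\|\le C\sqrt{|k-j|/N}+o(1). \tag{32}
$$

Every such low-energy state is thus locally ferromagnetic.

*The sharp constant.* Fix an integer $M$ and put $j_s=\lfloor sN/M\rfloor$, $I_s=(j_{s-1},j_s]$ and $h_s=Z_{j_s}-Z_{j_{s-1}}$. In Eq. (29) choose $v_l=a_l^\dagger h_s$ for $l\in I_s$. We estimate $U_i$ when the window $J=\{l:|l-i|\le\epsilon N\}$ lies inside one $I_s$.

Call a cyclic permutation of at most $2\epsilon N+2$ consecutive factors *short*. By Eq. (32), a short cycle changes $\tilde f$ by at most $\delta=C\sqrt\epsilon+o(1)$ in norm. A short cycle of the last $N-1$ factors of $a_j\tilde f$ amounts to at most three short cycles on $\tilde f$, so it changes $h_s$ by $O(\delta)$. A transposition within $J$ is a product of two short cycles. For distinct $l,l',l''\in J$ we therefore have

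$$
P_{ll'}v_l=v_{l'}+O(\delta),\qquad P_{l'l''}v_l=v_l+O(\delta).
$$

These errors lie in the range of $\mathcal P$, so they are $O(\delta R)$ pointwise. It follows that all products $\langle v_l,v_{l'}\rangle$ with $l\ne l'$ in $J$ equal a single real function $\beta$, up to $O(\delta R^2)$. We have $\beta\le CR^2$, and $|\sum_{l\in J}v_l|^2\ge0$ gives $\beta\ge-C\delta R^2$. Hence

$$
\begin{aligned}
\Big|\sum_{l\in J}w_{il}v_l\Big|^2&=(|h_s|^2-\beta)\sum_{l\in J}w_{il}^2+\beta\Big(\sum_{l\in J}w_{il}\Big)^2+O(\delta R^2w_{ii}^2)\\
&\le|h_s|^2A_{ii}+C\delta R^2A_{ii}+CR^2t_i^2 .
\end{aligned}
$$

The terms with $l\notin J$ add at most $CRt_i$ to $|U_i|$. There are $O(M\epsilon N)$ remaining indices $i$, and each adds $O(1)$ to $\|U\|^2$ by Eq. (26). Since $\epsilon$ is arbitrary, Eqs. (27) and (28) give
$$
\|U\|^2\le r\frac NM\sum_s\|h_s\|^2+o(N).
$$
By Eq. (31), the left side of Eq. (29) equals $r\sum_s\|h_s\|^2+o(1)$. Therefore

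$$
rM\sum_s\|h_s\|^2\le N\|\nabla f\|^2+o(1). \tag{33}
$$

We also need the phase accumulated along the path. For $l\in I_s$, Eq. (32) gives $a_l^\dagger Z_{j_{s-1}}=\tilde f+O(M^{-1/2})+o(1)$. Pair these vectors with $\delta Y_l$, and use $\sum_l\delta Y_l=0$ with Eqs. (30) and (31):

$$
\sum_s(Z_{j_{s-1}},h_s)=O(M^{-1/2})+o(1). \tag{34}
$$

*The lower bound.* Pass to a subsequence along which $p$, $N(E-E_0)$ and the mean fractions $N_\sigma/N$ converge. Since $\tau=1+O(1/N)$ on the range of $\mathcal P$, the second condition (5) reads $e^{ip}Z_N=g_1Z_0+o(1)$. We can therefore make the discrete Fourier expansion

$$
Z_{j_s}=\sum_{\sigma,\kappa}e^{i(\kappa-p)s/M}C_{\sigma\kappa}+o(1),\qquad 0\le s\le M. \tag{35}
$$

Here $\kappa$ is allowed for $\sigma$, with $-\pi M<\kappa-p\le\pi M$, and the first spin of $C_{\sigma\kappa}$ is in the state $\sigma$.

The weights $W_{\sigma\kappa}=\|C_{\sigma\kappa}\|^2$ sum to $\|\tilde f\|^2$. Equations (33) and (34) become

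$$
r\sum W_{\sigma\kappa}\,2M^2\Big(1-\cos\frac{\kappa-p}M\Big)\le N\|\nabla f\|^2+o(1),
$$

$$
\sum W_{\sigma\kappa}\,M\sin\frac{\kappa-p}M=O(M^{-1/2})+o(1).
$$

Let $N\to\infty$, then $M\to\infty$, then $\Lambda\to\infty$, along subsequences. The first inequality bounds the second moment of $W$ uniformly. So the total weight and the first moment converge, and Fatou's lemma applies to the second moment. We obtain a probability distribution $W$ on the allowed pairs $(\sigma,\kappa)$ with

$$
\sum W_{\sigma\kappa}\,\kappa=p,\qquad
\lim N(E-E_0)\ge p^2+r\sum W_{\sigma\kappa}(\kappa-p)^2. \tag{36}
$$

Moreover, $\sum_\kappa W_{\sigma\kappa}=\lim N_\sigma/N$. This holds because, by Eq. (5), the probability that the $j$th spin equals $\sigma$ does not depend on $j$.

## IV. Yrast line and ground state

Let $\kappa_-<\kappa_+$ be consecutive allowed values, with all components taken together, and let $\kappa_-\le p\le\kappa_+$. Every allowed $\kappa$ satisfies $(\kappa-\kappa_-)(\kappa-\kappa_+)\ge0$. The variance in Eq. (36) is therefore at least $(p-\kappa_-)(\kappa_+-p)$, with equality only if $W$ is supported on $\kappa_\pm$.

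Since $d\ge2$, the values $\kappa_\pm$ can always be assigned to different components. The states (17) then attain this bound, at the momenta $(N_-\kappa_-+N_+\kappa_+)/N$ with $N_-+N_+=N$. Along such momenta tending to $p$, the lowest energy satisfies

$$
\boxed{\;\lim_{N\to\infty}\frac{L^2}{N}\,[E_{\rm yrast}-E_0]=p^2+r(\gamma)\,(p-\kappa_-)(\kappa_+-p).\;} \tag{37}
$$

No other sequence of momenta tending to $p$ gives a smaller limit. Here units are restored, and $p$ is the total momentum of $\Phi$ divided by $\rho$.

Without a twist, the right side is $p^2+rp(2\pi-p)$ for $0\le p\le2\pi$. At weak coupling $r\to1$, and this becomes the linear mean-field branch [8]. At strong coupling $r\simeq2\pi^2/3\gamma$, and the second term is the Bloch-wall parabola of the Heisenberg chain [10].

*Ground-state energy.* Return to the model (2). The right side of Eq. (36) equals $(1-r)p^2+r\sum W_{\sigma\kappa}\kappa^2$, and every allowed value has $|\kappa|\ge|\theta|$. Together with Eq. (17) at $m\to0$, this gives

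$$
E_{\rm GS}=E_0+\frac N{L^2}\big[r(\gamma)\theta^2+o(1)\big]. \tag{38}
$$

Now let $0<|\theta|<\pi$. By Eq. (24), equality requires $p=0$ and $W_{\uparrow,\theta}=W_{\downarrow,-\theta}=1/2$. Hence $S_z/N\to0$ in the ground state at every coupling.

*Magnetic order.* With these weights, Eqs. (32) and (35) show that
$$
a_kf=e^{i\theta(k-j)\sigma^z_1/N}a_jf+o(1)
$$
in mean square over the pairs $(j,k)$. For $j<k$, compare $a_kf$ with $a_{j+1}f$. Spin $j$ occupies the same tensor factor in both. So the joint state of the spins $(j,k)$ is asymptotically that of $(j,j+1)$, with the second spin rotated about $z$. The pair $(j,j+1)$ is asymptotically a triplet by Eq. (32). With $\sigma^\pm=\sigma^x\pm i\sigma^y$, we get, on average over pairs,

$$
(f,\sigma^z_j\sigma_k^zf)+\mathrm{Re}\,e^{2i\theta(k-j)/N}(f,\sigma_j^-\sigma_k^+f)\to1 .
$$

The first term averages to $m^2\to0$. In the second, Eq. (23) lets us replace $k-j$ by $x_k-x_j$. Undoing the gauge transformation, we find in the laboratory frame

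$$
\langle\Psi|O^\dagger O|\Psi\rangle\to1,\qquad O=\frac1N\sum_je^{-4\pi inx_j/L}\sigma_j^+. \tag{39}
$$

Since $O^\dagger O$ conserves momentum and $S_z$, this holds for every ground state.

The ground state is thus a helix in the $xy$ plane, with wave number $4\pi n/L$ and the largest possible amplitude. For $\alpha=0.95\pi/L$, the value used in Ref. [4], we have $n=0$. Equation (39) then says that the expectation of $S_x^2+S_y^2$ is $(N/2)^2[1+o(1)]$. In the thermodynamic limit, the ground state with vanishing $S_z/N$ is a saturated in-plane ferromagnet.

We close with a remark on rotation, which does produce a transition. An additional flux $\phi$ gives $g=e^{i(\phi+\theta\sigma^z)}$. For $0<|\phi|<\theta<\pi$, the minimum of Eq. (37) lies between $\kappa_\pm=\phi\pm\theta$, where $p=\phi+m\theta$. Minimizing $(\phi+m\theta)^2+r\theta^2(1-m^2)$ gives the limiting ground-state magnetization

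$$
m=-\mathrm{sgn}(\phi)\,\min\Big\{1,\frac{|\phi|}{[1-r(\gamma)]\,\theta}\Big\}. \tag{40}
$$

The gas is polarized along $z$ at weak coupling and canted at strong coupling. The transition is continuous and occurs at $r(\gamma)=1-|\phi|/\theta$.

## V. Summary

Harmonic coordinates built from the Lieb–Liniger wave function give explicit helical states of the SO-coupled Bose gas and a matching lower bound on its energy. At every particle number and repulsion, a nontrivial twist excludes the polarized ground state from which the transition of Ref. [4] starts. In the thermodynamic limit at fixed coupling, the yrast line is given by Eq. (37) for any number of components and any twist, and for $0<|\theta|<\pi$ the ground state is a saturated easy-plane helix. These limiting results determine $S_z/N$. They do not fix the exact value of $S_z$ at finite $N$, nor the spin order when $\gamma$ grows with $N$.
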